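\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\charf}{\operatorname{char}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fO}{\mathfrak O}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

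\title{Representations of $SL_m(D)$ beyond their depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field of residue characteristic $p$, $D$ a central division $F$-algebra of finite dimension, and $R$ an algebraically closed field in which $p\neq0$. We prove that a linear relation between irreducible smooth $R$-representations of $SL_m(D)$ of depth at most $r$, if it holds near the identity, holds on every Moy--Prasad subgroup of level $r+$. That level is sharp. We then construct a finite list of $L$-packets such that, on those subgroups, every irreducible representation of depth at most $r$ is a combination of their members. The coefficients lie in $\mathbb Z[1/p]$, and in $\mathbb Z$ if $p\nmid m$ or if $F=\mathbb Q_p$ with $p$ odd. The dimensions of fixed vectors are quasi-polynomial as soon as the level exceeds the depth. No condition is put on $p$ or on the characteristic of $F$. This extends and sharpens results of Henniart and Vign\'eras on $SL_2(F)$. The main step is a homogeneity theorem for distributions twisted by a wildly ramified character.
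\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Let $D$ be a central division $F$-algebra of dimension $d^2$, and $R$ an algebraically closed field with $\charf_R\neq p$. Put $G=GL_m(D)$, and let $G'=SL_m(D)$ be the kernel of the reduced norm $\nrd$. Representations are smooth, with coefficients in $R$ unless stated otherwise. The irreducible components of the restriction to $G'$ of an irreducible representation $\Pi$ of $G$ form the $L$-packet $L(\Pi)$. We write $\sum a_i\pi_i\simeq\sum b_j\tau_j$ on an open pro-$p$ subgroup $K$ when each irreducible representation of $K$ has the same multiplicity on both sides.

Henniart and Vign\'eras proved in \cite[Theorem 1.8]{HV25} that an infinite dimensional irreducible representation $\pi$ of $SL_2(F)$, in an $L$-packet of size $k$, satisfies
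\begin{equation}\label{eq:HV}
\pi\simeq a_0\,1+\sum_{i=1}^{4/k}\tau_i
\end{equation}
on some open subgroup. Here $a_0\in\mathbb Z$ and $\{\tau_1,\dots,\tau_4\}$ is an $L$-packet. They expected an extension to the inner forms of $SL_n$. Their proof does not say how small the subgroup has to be.

We treat all these inner forms, and we determine the subgroup. Let $G_{x,u}$ and $G'_{x,u}$ be the Moy--Prasad subgroups at a point $x$ of the building.

\begin{theorem}[\S\ref{ss:rigid}]\label{th:rigid}
Let $\pi_1,\dots,\pi_k$ be irreducible representations of $G'$ of depth at most $r$, and let $a_1,\dots,a_k\in\mathbb Q$. If $\sum a_i\pi_i\simeq0$ on one open pro-$p$ subgroup of $G'$, then $\sum a_i\pi_i\simeq0$ on $G'_{x,r+}$ for every $x$.
\end{theorem}

This applies in particular to \eqref{eq:HV}, also when $F$ has characteristic $2$.

Theorem \ref{th:rigid} comes from a germ expansion. Write $U^u$, resp.\ $U^{u+}$, for the group of $1+z\in F^*$ with $\val z\geq u$, resp.\ $\val z>u$. For $\Gamma\subset F^*$ put $G^\Gamma=\nrd^{-1}(\Gamma)$. The stabilizer in $G$ of the class of an irreducible representation $\pi$ of $G'$ has the form $G^{\Gamma_\pi}$, and $[F^*:\Gamma_\pi]$ is the size of the $L$-packet of $\pi$. If $\pi$ has depth at most $r$, it extends canonically to $G^{U^{r+}}$, which contains every $G_{x,r+}$ (Proposition \ref{pr:ext}). On pro-$p$ subgroups its trace lifts to a complex distribution $\tr_\pi$.

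For a partition $\lambda$ of $m$, let $n_\lambda$ be the greatest common divisor of its parts. For a smooth complex character $\kappa$ of $F^*$ with $\kappa^{n_\lambda}=1$, let $\mu_{\lambda,\kappa}$ be the $\kappa$-twisted integral over the nilpotent matrices of Jordan type $\lambda$ (\S\ref{ss:orb}).

\begin{theorem}[\S\ref{ss:orb}]\label{th:germ}
Let $\pi$ be an irreducible representation of $G'$ of depth at most $r$. There are unique complex numbers $c_{\lambda,\kappa}(\pi)$, for $\kappa$ trivial on $F^{*n_\lambda}\Gamma_\pi$, such that
$$\tr_\pi(f)=\sum_{\lambda,\kappa}c_{\lambda,\kappa}(\pi)\,\mu_{\lambda,\kappa}(\hat f)\qquad\text{for all $x$ and all }f\in C^\infty(G_{x,r+};\mathbb C),$$
where $\hat f$ is the Fourier transform of $Z\mapsto f(1+Z)$.
\end{theorem}

For $R=\mathbb C$ and an unspecified neighbourhood of $1$, such expansions are due to Lemaire \cite{L04}, \cite{L05}, after Howe \cite{Ho74} and Harish-Chandra. The domain in Theorem \ref{th:germ} is the one conjectured by Hales, Moy and Prasad \cite{MP94}. Waldspurger \cite{W95} and DeBacker \cite{DB02} proved that conjecture under hypotheses on $p$, and Tsai \cite{T25a} extended DeBacker's theorem to modular coefficients. For $SL_n$ those hypotheses exclude the primes dividing $n$; see \cite[\S5]{T25b} for what goes wrong with $SL_p(\mathbb Q_p)$.

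For complex representations of $SL_2(F)$, Nevins \cite{N23} obtained expansions on $G'_{x,r+}$ when $p$ is odd. For $p=2$, Karaganis and Nevins \cite{KN25} treated the supercuspidal representations of depth $0$. Their expansion over nilpotent orbits, for $\charf_F=0$, holds at level $4\val(2)+$.

\subsection{} We turn to the analogue of the right hand side of \eqref{eq:HV}. Let $\lambda$ be a partition of $m$, and $\Gamma_0$ an open subgroup of the unit group $O_F^*$ whose quotient is cyclic of order dividing $n_\lambda$. In Section \ref{S:packets} we attach to them an $L$-packet $L(\lambda,\Gamma_0)$, which we call \emph{standard}. It is built from Speh representations, starting from a character of an unramified extension of $F$. For $r\geq0$, let $\mathcal S_r$ be the union of the $L(\lambda,\Gamma_0)$ with $\Gamma_0\supset U^{r+}$. It is a finite set of representations of depth at most $\lfloor r\rfloor$, and $\mathcal S_r=\mathcal S_0$ when $p\nmid m$.

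\begin{theorem}[\S\ref{ss:proofs}]\label{th:main}
Let $\pi$ be an irreducible representation of $G'$ of depth at most $r$. There are $a_\tau\in\mathbb Z[1/p]$ such that
$$\pi\simeq\sum_{\tau\in\mathcal S_r}a_\tau\,\tau\qquad\text{on $G'_{x,r+}$, for every $x$.}$$
One can take $a_\tau\in\mathbb Z$ if the image of $O_F^*$ in $F^*/F^{*m}\Gamma_\pi$ is cyclic. That holds for all $\pi$ if $p\nmid m$, if $F=\mathbb Q_p$ with $p$ odd, or if $r<1$.
\end{theorem}

The level $r+$ is sharp. If $\pi$ has depth exactly $r>0$, and $p\nmid m$ or $r\notin\mathbb Z$, then there is an $x$ for which no such identity holds on $G'_{x,r}$ (Proposition \ref{pr:sharp}).

By allowing more packets we get integer coefficients in more cases.

\begin{theorem}[\S\ref{ss:proofs}]\label{th:int}
Let $\Gamma\supset F^{*m}$ be an open subgroup of $F^*$ such that $F^*/\Gamma$ is generated by two elements. There are representations $\tau_{\fO}$ of $G'$, indexed by the nilpotent $G^\Gamma$-orbits $\fO$ in $M_m(D)$, each a sum of members of one $L$-packet, with the following property. Every irreducible $\pi$ with $\Gamma\subset F^{*m}\Gamma_\pi$ satisfies
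$$\pi\simeq\sum_{\fO}a_{\fO}\,\tau_{\fO}$$
near the identity, for unique integers $a_{\fO}$.

Such a $\Gamma$ exists for $\pi$ whenever $p^3$ does not divide the size of its $L$-packet.
\end{theorem}

The $\tau_{\fO}$ are explicit, and Theorem \ref{th:rigid} gives the domain of the identity. For $SL_2(F)$ one recovers \eqref{eq:HV} (Remark \ref{re:SL2}). For complex representations of $SL_n(F)$ with $\charf_F=0$, the link between twisted nilpotent orbital integrals and components of induced representations goes back to Hales \cite{Ha93} and Assem \cite{As94}.

One point remains open. The germs of virtual representations of depth at most $r$ form a free abelian group. We compute its rank, and $\mathcal S_r$ generates a subgroup whose index is a power of $p$ (Corollary \ref{cor:rank}). That index can be larger than $1$, and we do not obtain explicit generators of the whole group in general.

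\subsection{} Our last result concerns fixed vectors.

\begin{theorem}[Section \ref{S:dim}]\label{th:dim}
Let $\pi$ be an irreducible representation of $G'$ of depth $r$, let $x$ be a point of the building, and let $t>r$. There are polynomials $P,Q$ with rational coefficients such that
$$\dim_R\pi^{G'_{x,t+j}}=P(q^j)+(-1)^jQ(q^j)\qquad\text{for every integer }j\geq0 .$$
We have $Q=0$ unless $m$ is even and $d$ is odd.
\end{theorem}

For $SL_2(F)$, the formulas of \cite[Theorems 1.9 and 1.10]{HV25} were proved for large $j$. They therefore hold as soon as the level of the subgroup exceeds the depth.

\subsection{} The heart of the paper is Section \ref{S:dist}, where we bound the dimension of a space of $\kappa$-equivariant distributions. For tame $\kappa$ the argument is the descent of \cite{W95} and \cite{DB02}, followed by a crossing of walls as in \cite{DB02} and \cite{T25b}, with Jordan bases in place of $\mathfrak{sl}_2$-triples.

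That descent conjugates by elements of decreasing level. For wild $\kappa$ it stops when the level of $\kappa$ is reached. We go on by freezing the $i$-th link of each Jordan chain at the level of $\kappa^i$, and shrinking only the other links. Equivariance under $\kappa$ then supplies the normal form needed at each step. The proof uses no endoscopic transfer, and it does not lift $\pi$ to characteristic $0$.

\section{Generalities}

\subsection{Norms}\label{ss:norms} Let $O_F,P_F,p_F$ be the ring of integers, the maximal ideal and a uniformizer of $F$, and similarly for $D$. The valuation $\val$ of $D$ is normalized by $\val p_F=1$. Let $V=D^m$, a right $D$-vector space, and $A=\End_DV$, with reduced trace $\trd$. Fix a complex character $\psi$ of $F$ trivial on $P_F$ but not on $O_F$.

A \emph{norm} is a map $x:V\to\mathbb R\cup\{\infty\}$ such that $x(\sum v_i\delta_i)=\min_i(x(v_i)+\val\delta_i)$ for some basis $(v_i)$. Such a basis \emph{splits} $x$. The norms are the points of the extended building, and any two are split by a common basis. For $Y\in A$ put
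$$\val_x(Y)=\min_{v\neq0}\,(x(Yv)-x(v)).$$
In a splitting basis, this is the minimum of $x(v')+\val\delta-x(v)$ over the entries $v\mapsto v'\delta$ of $Y$. Let $\fa_{x,u}$ and $\fa_{x,u+}$ be the lattices defined by $\val_x\geq u$ and $\val_x>u$. Then $G_{x,0}=\fa_{x,0}^*$ fixes $x$, and for $u>0$ we have $G_{x,u}=1+\fa_{x,u}$ and $G'_{x,u}=G'\cap G_{x,u}$; see \cite{BL02}. We use the following standard facts.
\begin{itemize}
\item For the pairing $\psi(\trd(YZ))$, we have $\fa_{x,u}^\perp=\fa_{x,(-u)+}$.
\item For $u>0$, $\nrd$ maps $G_{x,u}$ onto $U^u$. The diagonal matrices of $G_{x,u}$, in a splitting basis, already map onto $U^u$.
\item For $u>0$ and $Z\in\fa_{x,u}$, we have $\val(\nrd(1+Z)-1-\trd Z)\geq2u$.
\end{itemize}

The graded ring $\gr A=\bigoplus_u\gr_uA$, where $\gr_uA=\fa_{x,u}/\fa_{x,u+}$, is the ring of endomorphisms of $\gr V$ over the graded division ring $\gr D$. Hence linear algebra applies to its homogeneous elements. For $Y\in\fa_{x,u}$ let $\bar Y$ be its image in $\gr_uA$. Since $\val_x-\val_y$ is bounded, the valuations of the powers of $Y$ show that
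\begin{equation}\label{eq:nil}
\text{$\bar Y$ is nilpotent if $Y\in\fa_{y,u+}$ for some norm $y$.}
\end{equation}

When a basis is divided into \emph{chains} $v_1,\dots,v_k$, its \emph{Jordan matrix} $e$ is defined by $ev_i=v_{i+1}$ and $ev_k=0$. Its \emph{type} is the partition formed by the lengths of the chains. Partitions are ordered by dominance.

If $\bar Y$ is nilpotent, we can lift a homogeneous Jordan basis of $\gr V$. This gives a basis splitting $x$, divided into chains with $x(v_{i+1})=x(v_i)+u$, whose Jordan matrix satisfies $\bar e=\bar Y$. Moreover
\begin{equation}\label{eq:lift}
\text{each element of $\gr_cA$ commuting with $\bar e$ has a lift in $\fa_{x,c}$ commuting with $e$.}
\end{equation}
Indeed, such an element is given by choosing, for each chain of length $k$, the image of $v_1$ in $\Ker\bar e^k$. Both $\Ker\bar e^k$ and $\Ker e^k$ are spanned by the same basis vectors.

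\subsection{Coefficients} If $\charf_R=0$, we embed $\mathbb Q^{ac}\subset\mathbb C$ in $R$. If $\charf_R=\ell>0$, we fix an isomorphism $\mathbb C\simeq\mathbb Q_\ell^{ac}$ and embed the residue field $\mathbb F_\ell^{ac}$ in $R$. This identifies the classes of admissible $R$-representations of a pro-$p$ group with those of admissible complex representations, compatibly with restriction and conjugation. The trace $\tr_\pi$ on a pro-$p$ group means the trace of that complex representation.

\subsection{Restriction from $G$ to $G'$} Irreducible representations of $G$ and $G'$ are admissible. Those of $G$ restrict to $G'$ semisimply with finite length, and each irreducible representation of $G'$ occurs in such a restriction \cite[\S3]{HV25}.

The depth of an irreducible representation is the least $r\geq0$ such that it has a non-zero vector fixed by some $G_{x,r+}$, resp.\ $G'_{x,r+}$ (\cite{MP94}, \cite[II.5]{V96}). An irreducible representation $\Pi$ of $G$ of depth at most $r$ is spanned by its subspaces $\Pi^{G_{y,r+}}$. Hence, for a character $\xi$ of an open pro-$p$ subgroup $K$ of $G$,
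\begin{equation}\label{eq:inter}
\text{if $\xi$ occurs in $\Pi$, then $\xi$ is trivial on $K\cap G_{y,r+}$ for some $y$.}
\end{equation}

\begin{proposition}\label{pr:ext}
1) Let $\Pi$ be an irreducible representation of $G$ of depth at most $r$. Then $\Pi^{G'_{x,t}}=\Pi^{G_{x,t}}$ for all $x$ and all $t>r$, and each irreducible $G'$-subrepresentation of $\Pi$ is stable under $G^{U^{r+}}$.

2) An irreducible representation $\pi$ of $G'$ of depth at most $r$ embeds in such a $\Pi$. The resulting extension of $\pi$ to $G^{U^{r+}}$ does not depend on the embedding, and its class is fixed by $G^{\Gamma_\pi}$.
\end{proposition}

\begin{proof}
1) The group $G_{x,t}$ acts on $\Pi^{G'_{x,t}}$ through characters $\chi\circ\nrd$, with $\chi$ a character of $U^t$. Since $x$ and $y$ have a common splitting basis, $\nrd(G_{x,t}\cap G_{y,r+})=U^t$ for all $y$. So $\chi=1$ by \eqref{eq:inter}.

The irreducible components of $\Pi|_{G'}$ are conjugate, so each is generated by its vectors fixed by some $G'_{y,r+}$. Those vectors are fixed by $G_{y,r+}$. Hence the component is stable under $G'G_{y,r+}=G^{U^{r+}}$.

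2) Take any irreducible $\Pi\supset\pi$, and $y$ with $\pi^{G'_{y,r+}}\neq0$. Some non-zero vector of $\Pi$ transforms under $G_{y,r+}$ by a character $\chi\circ\nrd$. Extend $\chi$ to $F^*$ and twist $\Pi$ by its inverse.

By 1), the extension is characterized by the equalities $\pi^{G'_{x,r+}}=\pi^{G_{x,r+}}$ for all $x$. That gives the last two assertions.
\end{proof}

\section{Twisted distributions on $M_m(D)$}\label{S:dist}

\subsection{}\label{ss:J} Fix $t>0$, and put
$$A_x(s)=\fa_{x,-t-s},\qquad A_x(<s)=\fa_{x,(-t-s)+},\qquad L_x=A_x(<0)=\fa_{x,t}^\perp .$$
Fix a complex character $\kappa$ of $F^*$ of finite order, trivial on $U^t$. Let $J_\kappa$ be the space of complex functions $T(x,Y)$, of a norm $x$ and of $Y\in A/L_x$, which satisfy:
\begin{itemize}
\item[(T1)] $T(gx,gYg^{-1})=\kappa(\nrd g)\,T(x,Y)$ for $g\in G$.
\item[(T2)] If $L_x\subset L_y$, then $T(y,Y)=\sum_{z\in L_y/L_x}T(x,Y+z)$.
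\item[(T3)] If $s\geq0$, $Y\in A_x(<t+s)$ and $T(x,Y)\neq0$, then $Y+A_x(<s)$ meets $L_y$ for some $y$.
\end{itemize}

\begin{theorem}\label{th:J}
The dimension of $J_\kappa$ is at most the number of partitions $\lambda$ of $m$ with $\kappa^{n_\lambda}=1$.
\end{theorem}

The proof occupies this section. Let $T\in J_\kappa$. By (T1),
\begin{equation}\label{eq:stab}
T(x,Y)\neq0,\quad g\in G_{x,0},\quad gYg^{-1}\in Y+L_x\quad\Longrightarrow\quad\kappa(\nrd g)=1 .
\end{equation}

\subsection{The powers of $\kappa$} For $s\geq0$ let $N(s)$ be the order of $\kappa$ on $U^{s+}$. If $u\geq s$ then $N(u)$ divides $N(s)$, with equality for $u$ close to $s$. For $i\in\mathbb Z$ let $s_i$ be the least $s\geq0$ such that $N(s)$ divides $i$. It is an integer smaller than $t$. If $s_i>0$, then $\kappa^i$ is trivial on $U^{s_i+}$ but not on $U^{s_i}$.

When $s$ is given, we put $N=N(s)$ and
\begin{equation}\label{eq:w}
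w_i=\max(s,s_i)=s+\operatorname{length}\{u>s\ |\ N(u)\nmid i\}.
\end{equation}
So $w_i=w_{-i}=w_{i+N}$. We have $w_i=s$ if $N$ divides $i$, and $w_i=s_i>s$ otherwise. For a possibly empty interval $I=[a,b]$ of integers, put $w(I)=w[a,b]=\sum_{i\in I}w_i$.

\begin{lemma}\label{le:w}
a) If $|I|=|I'|+1$, then $w(I)\geq w(I')+s$. The inequality is strict if $I$ contains no multiple of $N$.

b) Let $0<k<N$. On the intervals with $k$ elements, $w$ takes its maximum at $[1,k]$ and at $[N-k,N-1]$. It does not take it at any interval containing a multiple of $N$.
\end{lemma}

\begin{proof}
An interval with $k$ elements contains $\lfloor k/M\rfloor$ or $\lceil k/M\rceil$ multiples of $M$, and $\lceil(k+1)/M\rceil=\lfloor k/M\rfloor+1$. So in a), $I$ contains at least as many non-multiples of $M$ as $I'$. The two intervals in b) contain $\lfloor k/M\rfloor$ multiples of each divisor $M$ of $N$. Now take $M=N(u)$ and use \eqref{eq:w}. The strict inequalities come from the $u$ close to $s$, for which $M=N$.
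\end{proof}

\subsection{A normal form}

\begin{definition}
An \emph{$s$-frame} $(x,e)$ consists of a norm $x$ and a basis splitting it, divided into chains of lengths divisible by $N$, such that
$$x(v_i)-x(v_{i+1})=t+w_i$$
along each chain. Here $e$ is the Jordan matrix. The frame is \emph{short} if all chains have length $N$.
\end{definition}

Cutting the chains of an $s$-frame $(x,e)$ gives a short $s$-frame $(x,e_0)$ with $e\in e_0+A_x(s)$.

Let $(x,e_0)$ be a short $s$-frame. Write $V=W_1\oplus\dots\oplus W_N$, where $W_a$ is spanned by the $a$-th vectors of the chains. Identify each $W_a$ with $W=W_1$ by $e_0^{a-1}$. The norms so obtained on $W$ differ by constants, so they define a single valuation $\val_W$ on $\End_DW$.

We let $C\in\End_DW$ act diagonally on $V$. We write $C_{a\to b}$ for the element of $A$ which sends $W_a$ to $W_b$ by $C$ and kills the other summands. It is a \emph{block} of \emph{degree} $b-a$. We have
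\begin{equation}\label{eq:block}
\val_x(C_{a\to b})=\val_W(C)+c_a-c_b,\qquad c_a=(a-1)t+w[1,a-1].
\end{equation}
In particular, for $0\leq i<N$,
$$C_{N\to i+1}\in A_x(s)\iff\val_W(C)\geq-u_i,\qquad\text{where }u_i=(N-i)t+w[i+1,N].$$

\begin{lemma}\label{le:move}
Let $s'\in\{0,s\}$ and $z=C_{a\to b}\in A_x(s')$. Put
$$X=\sum_{k=1}^{\min(N-a,\,N-b+1)}C_{a+k\to b+k-1},\qquad
z'=\begin{cases}0&\text{if }b>a,\\ C_{N\to N+b-a}&\text{if }b\leq a.\end{cases}$$
Then $X\in\fa_{x,(s-s')+}$ and $z'\in A_x(s')$. For every $Y\in e_0+A_x(s)$,
$$(1-X)Y(1-X)^{-1}\equiv Y-z+z'\pmod{A_x(<s')}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:block}, the $k$-th term of $X$ has valuation
$$\val_x(z)+t+w[a,a+k-1]-w[b,b+k-2].$$
This exceeds $s-s'$ by Lemma \ref{le:w} a). By Lemma \ref{le:w} b), $\val_x(z')\geq\val_x(z)$. The commutator $[X,e_0]$ telescopes to $z-z'$, and $[X,Y-e_0]\in A_x(<s')$. Finally $(1-X)Y(1-X)^{-1}=Y-[X,Y](1-X)^{-1}$.
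\end{proof}

\begin{proposition}\label{pr:nf}
Let $(x,e_0)$ be a short $s$-frame, and let $Y\in e_0+A_x(s)$ with $T(x,Y)\neq0$. Let $B_{N\to1}$ be the corner block of $Y-e_0$, and $\bar B$ the image of $B$ in $\gr_{-u_0}\End_DW$.

Then $\bar B$ is nilpotent. There are $g\in G_{x,0}$ and an $s$-frame $(x,e)$, whose type is $N$ times the type of $\bar B$, such that $gYg^{-1}\in e+A_x(<s)$.
\end{proposition}

\begin{proof}
A) \emph{The corner is nilpotent.} As all $s_i<t$, we have $Y\in A_x(<t+s)$. By (T3), some $Y'\in Y+A_x(<s)$ lies in some $L_y$.

Put $\sigma=w[1,N]/N\geq0$. Add constants to $x$ on the $W_a$, to get a norm $x'$ for which each $1_{a\to a+1}$ has valuation $-t-\sigma$. The corner blocks of $A_x(s)$ and $A_x(<s)$ are then those of $A_{x'}(\sigma)$ and $A_{x'}(<\sigma)$. We claim that every other block $C_{a\to b}\in A_x(s)$ lies in $A_{x'}(<\sigma)$. By \eqref{eq:block} it suffices that
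\begin{align*}
w[b,a-1]+s&<k\sigma&&\text{if $b\leq a$, where $k=a-b+1<N$},\\
(k-1)\sigma+s&<w[a,b-1]&&\text{if $b>a$, where $k=b-a$}.
\end{align*}
The mean of $w$ over the $N$ translates of an interval with $k$ elements is $k\sigma$. So both inequalities follow from Lemma \ref{le:w} a). They are strict because $[1,k]$, resp.\ $[a,b-1]$, contains no multiple of $N$.

Thus $Y'\equiv e_0+B_{N\to1}$ modulo $A_{x'}(<\sigma)$. Since $(e_0+B_{N\to1})^N=B$, \eqref{eq:nil} shows that $\bar B$ is nilpotent.

Choose a Jordan matrix $E$ on $W$ with $\bar E=\bar B$, as in \S\ref{ss:norms}, and put $e=e_0+E_{N\to1}$. Then $(x,e)$ is an $s$-frame of the stated type.

\smallskip
B) \emph{The induction.} Write $Y=e+z$ with $z\in A_x(s)$. Suppose that the blocks of $z$ of degree at most $i-N$ lie in $A_x(<s)$. That holds for $i=1$. After conjugations as in Lemma \ref{le:move} with $s'=s$, we may assume that
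$$z\equiv\sum_{j=i}^{N-1}(C_j)_{N\to j+1}\pmod{A_x(<s)},\qquad\val_W(C_j)\geq-u_j .$$
If $i=N$ we are done. Otherwise we show how to pass from $i$ to $i+1$.

\smallskip
C) \emph{$\bar C_i$ is a commutator with $\bar E$.} Let $Z\in\End_DW$ commute with $E$, with $\val_W(Z)\geq u_i+s_i$. The block of $e^{N-i}$ with source $W_a$ has valuation at least $-(N-i)t-w[a,a+N-i-1]$. Also $(N-i)t+w[i,N-1]=u_i+s_i-s$. By Lemma \ref{le:w} b),
$$Ze^{N-i}\in\fa_{x,s},\qquad Ze^{N-i}\equiv Ze_0^{N-i}\pmod{\fa_{x,s+}} .$$
The element $g=1+Ze^{N-i}$ of $G_{x,0}$ is unipotent and commutes with $e$. Hence
$$gYg^{-1}-Y\equiv\sum_{j\geq i}\,[Ze_0^{N-i},(C_j)_{N\to j+1}]\,(1+Ze_0^{N-i})^{-1}\pmod{L_x}.$$
The right hand side lies in $A_x(0)$. It is the sum of $-(C_iZ)_{i\to i+1}$ and of blocks of degree at least $2$.

Remove these blocks one at a time by Lemma \ref{le:move} with $s'=0$. For a block of degree at least $2$, the conjugating element is unipotent. For the block of degree $1$, it acts by $1+C_iZ$ on $W_{i+1},\dots,W_N$ and trivially on the other summands. We are then back in $Y+L_x$, so \eqref{eq:stab} gives
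$$\kappa^{N-i}(\nrd(1+C_iZ))=1 .$$

Now $\val_W(C_iZ)\geq s_i=s_{N-i}>0$, and $Z$ may be multiplied by any element of $O_F$. It follows that $\val\trd(C_iZ)>s_i$. Divide $Z$ by $p_F^{s_i}$ and use \eqref{eq:lift}. We find that $\bar C_i\in\gr_{-u_i}\End_DW$ is orthogonal to the commutant of $\bar E$ in $\gr_{u_i}\End_DW$, for the perfect pairing induced by $\trd$. By duality,
$$\bar C_i=[\bar H,\bar E]\qquad\text{for some $H\in\End_DW$ with }\val_W(H)\geq u_0-u_i=it+w[1,i].$$

\smallskip
D) \emph{Removal of $C_i$.} By Lemma \ref{le:w} b), $e^iH$ lies in $\fa_{x,0}$ and is congruent to $e_0^iH$ modulo $\fa_{x,0+}$. As $e_0^iH$ has degree $i>0$, the element $g=1-e^iH$ lies in $G_{x,0}$. We have $[e^iH,e]=[H,E]_{N\to i+1}$. So, modulo $A_x(<s)$, the element $gYg^{-1}=Y-[e^iH,Y]g^{-1}$ is the sum of $Y-(C_i)_{N\to i+1}$ and of blocks of degree greater than $i+1-N$. This completes the induction.
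\end{proof}

\subsection{Descent}

\begin{proposition}\label{pr:desc}
If $T\neq0$, then $T(x,e)\neq0$ for some $0$-frame $(x,e)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of $s\geq0$ such that $T(x,Y)\neq0$ for some short $s$-frame $(x,e_0)$ and some $Y\in e_0+A_x(s)$. It contains all large $s$, for which $N(s)=1$ and $e_0=0$. By Proposition \ref{pr:nf} it suffices to prove that $0\in\Sigma$.

\smallskip
A) \emph{The infimum $s$ of $\Sigma$ lies in $\Sigma$.} Take $s^{(k)}\in\Sigma$ tending to $s$, with $N(s^{(k)})=N(s)$, and corresponding $x^{(k)},Y^{(k)}$. By (T1) we may assume that all these frames have the same basis, and that $x^{(k)}(v_1)\in[0,1]$ for each chain. Passing to a subsequence, the $x^{(k)}$ converge to a norm $x$, and $(x,e_0)$ is a short $s$-frame.

As $\val$ is discrete, for large $k$ we have
$$L_x\subset L_{x^{(k)}}\subset A_{x^{(k)}}(s^{(k)})\subset A_x(s).$$
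By (T2), $T(x,Y)\neq0$ for some $Y\in Y^{(k)}+L_{x^{(k)}}\subset e_0+A_x(s)$.

\smallskip
B) \emph{A new frame.} Suppose $s>0$. By Proposition \ref{pr:nf} there are an $s$-frame $(x,e)$ and $Y\in e+A_x(<s)$ with $T(x,Y)\neq0$. Let $N'$ be the order of $\kappa$ on $U^s$. Then $N'=N(s-\epsilon)$ for small $\epsilon>0$.

Consider a chain of length $k$, and $\delta\in D$ with $\val\delta\geq s$. Let $g$ act by $v_i\mapsto v_i(1+\delta)$ on that chain and trivially on the others. It lies in $G_{x,s}$ and commutes with $e$, so it fixes $Y+L_x$. By \eqref{eq:stab}, $\kappa^k$ is trivial on $U^s$. So $N'$ divides $k$.

On each chain put $\nu(v_i)=-\lfloor(k-i)/N'\rfloor$. Let $y$ be the norm split by the same basis with $y(v_i)=x(v_i)+\epsilon\nu(v_i)$. The difference $\nu(v_{i+1})-\nu(v_i)$ is $1$ if $N'$ divides $i$, and $0$ otherwise. So for small $\epsilon$:
\begin{itemize}
\item $(y,e)$ is an $(s-\epsilon)$-frame;
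\item $A_x(<s)\subset A_y(s-\epsilon)$;
\item $L_y$ is generated by $L_x$ and by the elements $z\in A_x(0)$ with a single non-zero entry $v_a\mapsto v'_b\delta$ such that $\nu(v'_b)>\nu(v_a)$.
\end{itemize}
We claim that $T(x,Y'+z)=T(x,Y')$ for each such $z$ and each $Y'\in e+A_x(<s)$. Granting this, (T2) gives $T(y,Y)=[L_y:L_x]\,T(x,Y)\neq0$. So $s-\epsilon\in\Sigma$, a contradiction.

\smallskip
C) \emph{Proof of the claim.} Let $k,k'$ be the lengths of the chains of $v_a,v'_b$. Since $\nu(v'_b)>\nu(v_a)$, we have $k'-b<k-a$. So we can define $X\in A$ by
$$Xv_{a+h}=v'_{b+h-1}\delta\qquad(1\leq h\leq k'-b+1),$$
and $X=0$ on the other basis vectors. Then $[X,e]=z$. By Lemma \ref{le:w} a), the $h$-th entry of $X$ has valuation
$$\val_x(z)+t+w[a,a+h-1]-w[b,b+h-2]\geq s .$$
Hence $1+X\in G_{x,s}$ conjugates $Y'+L_x$ to $Y'+z+L_x$.

It remains to check that $\kappa(\nrd(1+X))=1$. The element $X$ is nilpotent unless the two chains coincide and $b=a+1$. In that case $N'$ divides $a$, and $\nrd(1+X)=\nrd(1+\delta)^{k-a}$ with $\val\delta\geq s$. This is an $N'$-th power of an element of $U^s$.
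\end{proof}

\subsection{End of the proof of Theorem \ref{th:J}} Fix a basis divided into chains of lengths divisible by $N=N(0)$. Let $e$ be its Jordan matrix and $\lambda$ its type. The norms $x$ making $(x,e)$ a $0$-frame with this basis form a real affine space $\mathcal A$: they differ by a constant on each chain.

\begin{lemma}\label{le:wall}
Assume that $T$ vanishes on all $0$-frames of type greater than $\lambda$. Let $x\in\mathcal A$. For $y\in\mathcal A$ close to $x$, $T(y,e)$ is a positive integer multiple of $T(x,e)$.
\end{lemma}

\begin{proof}
Write $y=x+\nu$ on the basis, with $\nu$ constant on chains. Let $\fn\subset A$ be spanned by the entries $v\mapsto v'\delta$ with $\nu(v')>\nu(v)$. For $y$ close to $x$ we have $L_y=L_x+(\fn\cap A_x(0))$. By (T2) it suffices to show that $T(x,e+z)=T(x,e)$ whenever $z\in\fn\cap A_x(0)$ and $T(x,e+z)\neq0$.

Cut the chains, write $e=e_0+E_{N\to1}$, and define $\fn_W\subset\End_DW$ like $\fn$. The corner of $e+z-e_0$ is $B\in E+\fn_W$. So $\bar B$ preserves the filtration of $\gr W$ defined by $\nu$, and induces $\bar E$ on its graded pieces. Therefore the graded space of $\Ker\bar B^k$ is contained in $\Ker\bar E^k$, and the type of $\bar B$ is at least that of $\bar E$. By Proposition \ref{pr:nf} and the hypothesis, the two types are equal. So these inclusions are equalities.

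The first vector $v$ of a chain of $\bar E$ of length $k$ thus has a homogeneous lift $\tilde v\in\Ker\bar B^k$, congruent to $v$ modulo vectors with larger $\nu$. The map $\bar E^hv\mapsto\bar B^h\tilde v$ conjugates $\bar E$ to $\bar B$. It lifts to an element of $1+\fn_W$ of valuation $0$. Conjugating $e+z$ by the inverse of that element, acting diagonally, we reach an element of $e+(\fn\cap A_x(0))$ with $\bar B=\bar E$.

Now apply steps B) and D) of the proof of Proposition \ref{pr:nf}, with this $E$. The elements $X$ of Lemma \ref{le:move} lie in $\fn$. In D) we have $C_i\in\fn_W$. As $E$ preserves $\nu$, we may replace $H$ by its component in $\fn_W$. So all conjugations are by elements of $1+\fn$, and they preserve $e+\fn$. Their reduced norms are $1$, whence $T(x,e+z)=T(x,e)$.
\end{proof}

Keep the hypothesis of the lemma. As $\mathcal A$ is connected, the function $T(\cdot,e)$ on $\mathcal A$ is either zero, or nowhere zero with constant argument. For $\delta\in D^*$, consider the map $v_i\mapsto v_i\delta$ on one chain, of length $k$, extended by the identity. It commutes with $e$, preserves $\mathcal A$, and has reduced norm $(\nrd\delta)^k$. So in the second case (T1) forces $\kappa^k=1$ for every chain, that is, $\kappa^{n_\lambda}=1$.

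For each $\lambda$ with $\kappa^{n_\lambda}=1$, choose one $0$-frame of type $\lambda$. Suppose that $T$ vanishes on the chosen frames. All bases divided into chains of a given type are conjugate under $G$. By downward induction on the type, $T$ vanishes on all $0$-frames. So $T=0$ by Proposition \ref{pr:desc}, and Theorem \ref{th:J} follows. \qed

\section{The germ expansion and its domain}

\subsection{}\label{ss:Tpi} Fix $r\geq0$ and $t$ with $r<t\leq\lfloor r\rfloor+1$, so that $U^t=U^{r+}$. Choose Haar measures on $G$ and $A$ which agree on compact subgroups of $G$. Put
$$\psi_Y(1+Z)=\psi(\trd(YZ)),\qquad\hat f(Y)=\int_Af(1+Z)\,\psi(\trd(YZ))\,dZ .$$
Let $f_{x,Y}$ be the function $\vol(G_{x,t})^{-1}\psi_{-Y}$ on $G_{x,t}$. Its Fourier transform is the characteristic function of $Y+L_x$. For fixed $x$, the $f_{x,Y}$ span $C^\infty(G_{x,t};\mathbb C)$.

Let $\pi$ be an irreducible representation of $G'$ of depth at most $r$, extended as in Proposition \ref{pr:ext}. Put $T_\pi(x,Y)=\tr_\pi(f_{x,Y})$.

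\begin{lemma}\label{le:Tpi}
The function $T_\pi$ lies in the sum of the $J_\kappa$ for $\kappa$ trivial on $F^{*m}\Gamma_\pi$.
\end{lemma}

\begin{proof}
Property (T2) is clear on Fourier transforms.

For (T3), put $u=t+s$ and let $Y\in A_x(<t+s)=\fa_{x,(-t-u)+}$. Then $\psi_Y(gh)=\psi_Y(g)\psi_Y(h)$ for $g\in G_{x,t}$ and $h\in G_{x,u}$. If $T_\pi(x,Y)\neq0$, the character $\psi_Y$ of $G_{x,u}$ therefore occurs in $\pi$. By \eqref{eq:inter} there is a $y$ with
$$Y\in(\fa_{x,u}\cap\fa_{y,t})^\perp=A_x(<s)+L_y .$$

The function $T_\pi$ is invariant under $G^{\Gamma_\pi}$. Decompose it under the finite abelian group $G/G^{\Gamma_\pi}$. Its components still satisfy (T2) and (T3), so they lie in the spaces $J_\kappa$. By Theorem \ref{th:J}, $J_\kappa=0$ unless $\kappa^m=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:germ}}\label{ss:orb} Let $e_\lambda$ be a Jordan matrix of type $\lambda$ in the standard basis, and $\fO_\lambda$ its $G$-orbit. The closure of $\fO_\lambda$ is the union of the $\fO_{\lambda'}$ with $\lambda'\leq\lambda$. The orbit carries an invariant positive measure $\mu_\lambda$, which is a Radon measure on $A$. It is homogeneous of degree $\delta_\lambda=\frac12\dim_F\fO_\lambda$, an integer \cite[\S\S3--4]{HV24}.

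The centralizer of $e_\lambda$ is an extension of $\prod_kGL_{m_k}(D)$ by a unipotent group, where $m_k$ is the number of chains of length $k$. On it the reduced norm is $\prod_k\nrd(g_k)^k$, with image $F^{*n_\lambda}$. So for $\kappa^{n_\lambda}=1$ there is a locally constant function $\kappa_\lambda$ on $\fO_\lambda$ with $\kappa_\lambda(ge_\lambda g^{-1})=\kappa(\nrd g)$. We put $\mu_{\lambda,\kappa}=\kappa_\lambda\,\mu_\lambda$.

For $a\in F^*$, the map $v_i\mapsto v_ia^{i-1}$ conjugates $e_\lambda$ to $ae_\lambda$. Hence, for $S\subset A$ open and compact,
\begin{equation}\label{eq:hom}
\mu_{\lambda,\kappa}(aS)=|a|_F^{\delta_\lambda}\,\varepsilon_{\lambda,\kappa}(a)\,\mu_{\lambda,\kappa}(S),\qquad\varepsilon_{\lambda,\kappa}=\kappa^{\,d\sum_i\lambda_i(\lambda_i-1)/2}.
\end{equation}
Note that $\varepsilon_{\lambda,\kappa}^2=1$, so $\kappa_\lambda$ is invariant under multiplication by squares.

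The function $(x,Y)\mapsto\mu_{\lambda,\kappa}(Y+L_x)$ lies in $J_\kappa$, because every nilpotent element lies in some $L_y$. For fixed $\kappa$ the measures $\mu_{\lambda,\kappa}$ are linearly independent. So they are independent on the cosets of some lattice. By \eqref{eq:hom} they are independent on the cosets of all its multiples, hence on those of $L_x$. By Theorem \ref{th:J} they form a basis of $J_\kappa$.

Lemma \ref{le:Tpi} now gives a unique expansion of $\tr_\pi$ on the groups $G_{x,t}$. By uniqueness it does not depend on $t$. As $G_{x,r+}=G_{x,t}$ for $t$ close to $r$, Theorem \ref{th:germ} follows. \qed

\subsection{Proof of Theorem \ref{th:rigid}}\label{ss:rigid} Some care is needed, because $F^*G'$ need not be open in $G$. By Theorem \ref{th:germ}, on every $G_{x,r+}$ the distribution $\sum a_i\tr_{\pi_i}$ is the Fourier transform of a measure $\mu=\sum c_{\lambda,\kappa}\mu_{\lambda,\kappa}$. We show that $\mu=0$.

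If not, let $\lambda$ be maximal such that $\varphi=\sum_\kappa c_{\lambda,\kappa}\kappa_\lambda$ is not zero. Choose $e\in\fO_\lambda\cap M_m(P_D)$ with $\varphi(e)\neq0$. Choose a neighbourhood $\Omega$ of $e$ in $A$ which meets only orbits $\fO_{\lambda'}$ with $\lambda'\geq\lambda$, and such that $\varphi$ is constant on $\Omega\cap\fO_\lambda$. Then $\mu=\varphi(e)\mu_\lambda$ on each $p_F^{-2j}\Omega$.

Let $x$ be the norm with $\fa_{x,0}=M_m(O_D)$, let $j$ be a large integer, and put $Y=p_F^{-2j}e$. Then $\psi_Y$ is a character of $G_{x,j}$ trivial on $G_{x,2j}$. Consider a character of $G_{x,j}$ which agrees with $\psi_Y$ on $G'_{x,j}$ and occurs in some $\pi_i$. It is trivial on $G_{x,2j}$ by Proposition \ref{pr:ext}. So it equals $\psi_{Y+p_F^{-2j}c}$ for a unique $c\in P_F/P_F^{j+1}$. The multiplicity of $\psi_Y|_{G'_{x,j}}$ in $\sum a_i\pi_i$ is therefore
$$\sum_{c\in P_F/P_F^{j+1}}\mu\bigl(p_F^{-2j}S_c\bigr),\qquad S_c=e+c+p_F^jM_m(P_D).$$

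If $S_c$ contains a nilpotent element, then $c^{md}=\nrd(e+c)\in P_F^j$. For large $j$ this implies $S_c\subset\Omega$. Since $e\in S_0$, the multiplicity is a positive multiple of $\varphi(e)$. But it is zero for large $j$ by hypothesis, a contradiction. \qed

\smallskip
We have proved slightly more:
\begin{equation}\label{eq:faithful}
\sum a_i\pi_i\simeq0\text{ near the identity of }G'\iff\sum a_iT_{\pi_i}=0 .
\end{equation}

\subsection{Sharpness}

\begin{proposition}\label{pr:sharp}
Let $\pi$ be an irreducible representation of $G'$ of depth $u>0$. For some $x$, $\pi$ contains a character of $G'_{x,u}$ which occurs in no irreducible representation of depth less than $u$, over $R$ or over $\mathbb C$. The same is true with $G$ in place of $G'$.
\end{proposition}

\begin{proof}
Choose $x$ with $\pi^{G'_{x,u+}}\neq0$, and a character $\xi$ of $G'_{x,u}$ occurring in that space. Suppose that $\xi$ occurs in a representation of smaller depth. By Proposition \ref{pr:ext}, $\xi$ is the restriction of a character $\psi_Y$ of $G_{x,u}$, with $Y\in\fa_{x,-u}$, which occurs in a representation of $G$ of depth less than $u$. By \eqref{eq:inter} and \eqref{eq:nil}, $\bar Y$ is nilpotent.

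Take a Jordan basis for $\bar Y$, and put $y(v_i)=x(v_i)+i\epsilon$ with $\epsilon>0$ small. Then $Y+\fa_{x,(-u)+}\subset\fa_{y,(-u)+}$. So $G_{y,u}\subset G_{x,u}$, and $\psi_Y$ is trivial on $G_{y,u}$. Thus $\pi^{G'_{y,u}}\neq0$, and $\pi$ has depth less than $u$, a contradiction. The argument for $G$ is the same.
\end{proof}

\section{$L$-packets attached to nilpotent orbits}\label{S:packets}

\subsection{Germs for $GL_m(D)$}\label{ss:GL} Let $\lambda^*$ be the dual partition of $\lambda$. Put $I_\lambda=\ind_P^G1$, where $P$ is a parabolic subgroup with blocks of sizes $\lambda^*_i$. We write $\times$ for normalized parabolic induction. We use the following results of \cite[Theorems 1.3, 1.5, 1.6, 1.7]{HV24}, reindexed by Jordan types.

\smallskip
a) A representation $\Pi$ of $G$ of finite length satisfies $\Pi\simeq\sum_\lambda c_\Pi(\lambda)I_\lambda$ near the identity, for unique integers $c_\Pi(\lambda)$.

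b) These expansions multiply under $\times$, the product of $I_\lambda$ and $I_{\lambda'}$ being $I_{\lambda+\lambda'}$.

c) Let $LJ$ be Badulescu's Jacquet--Langlands map, from virtual complex representations of $GL_{md}(F)$ to those of $G$. Then $c_{LJ(\Pi)}(\lambda)=(-1)^{md-m}c_\Pi(\lambda')$, where $\lambda'^*=d\lambda^*$.

d) Let $\rho$ be a cuspidal complex representation of $GL_b(F)$, and $Z(\rho,k)$ the associated Speh representation of $GL_{bk}(F)$. Then $c_{Z(\rho,k)}$ is supported on the $\lambda\leq(b,\dots,b)$, and takes the value $1$ at $(b,\dots,b)$.

\smallskip
Here d) follows from the description of the maximal terms by degenerate Whittaker models, which is in \cite[II.2]{MW87} when $\charf_F=0$. Indeed, the only non-zero derivative of $Z(\rho,k)$ of positive order is the $b$-th, and it is a twist of $Z(\rho,k-1)$ \cite{Z80}.

We also use Howe's characters (\cite{Ho74}, \cite{HV24}). For $j\geq1$ put $K_j=1+M_m(P_D^j)$. Let $\xi_\lambda$ be the character $\psi_{Y_\lambda}$ of $K_j$, where $Y_\lambda=p_D^{1-2j}e_\lambda$. Then
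\begin{equation}\label{eq:Howe}
\text{$\xi_{\lambda'}$ occurs in $I_\lambda$ only if $\lambda'\leq\lambda$, and $\xi_\lambda$ occurs exactly once.}
\end{equation}
Indeed, by Mackey's formula the multiplicity counts $K_j$-orbits of flags $(V_i)$ of type $\lambda^*$. A flag is counted when $Y_{\lambda'}$ is congruent, modulo $M_m(P_D^{1-j})$, to a map sending each $V_i$ to $V_{i-1}$. Then $e_{\lambda'}^i$ kills $V_i\cap O_D^m$ modulo $P_D^j$. So $\dim V_i\leq\dim\Ker e_{\lambda'}^i$, that is, $\lambda'\leq\lambda$. If $\lambda'=\lambda$, the flags counted are exactly those in the $K_j$-orbit of $(\Ker e_\lambda^i)$.

Let $\tau$ be an admissible representation of a group $G^\Gamma$ containing $K_j$. For $g\in G$, the multiplicity in $\tau$ of the $g$-conjugate of $\xi_\lambda$ depends only on $\nrd g$ modulo $\Gamma$. This defines a function $m_\lambda(\tau):F^*/\Gamma\to\mathbb Z$.

\subsection{The construction}

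\begin{proposition}\label{pr:model}
Let $\lambda$ be a partition of $m$. Let $\Gamma\supset F^{*n_\lambda}$ be an open subgroup of $F^*$ such that $F^*/\Gamma$ is generated by two elements.

1) There is an irreducible representation $M(\lambda,\Gamma)$ of $G$ whose restriction to $G^\Gamma$ has, for each large $j$, an irreducible component $\tau$ such that
$$m_\lambda(\tau)=1_\Gamma,\qquad m_{\lambda'}(\tau)=0\ \text{ unless }\lambda'\leq\lambda .$$

2) Suppose that $\Gamma=F^{*n_\lambda}\Gamma_0$, where $U^{r+}\subset\Gamma_0\subset O_F^*$ and $O_F^*/\Gamma_0$ is cyclic of order dividing $n_\lambda$. Then $M(\lambda,\Gamma)$ can be chosen of depth at most $\lfloor r\rfloor$.
\end{proposition}

\begin{proof}
We take $R=\mathbb C$ in steps A) to C).

\smallskip
A) \emph{A cuspidal representation.} Write the character group of $F^*/\Gamma$ as $\mathcal X=\langle\alpha\rangle\times\langle\beta\rangle$, where $\alpha,\beta$ have orders $a,b$ with $b\mid a\mid n_\lambda$. In case 2), take $\alpha$ unramified of order $n_\lambda$. Let $F'/F$ be the cyclic extension of degree $b$ defined by $\alpha^{a/b}$, and $\gamma$ a generator of its Galois group.

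The character $\beta'=\beta\circ N_{F'/F}$ has order $b$ and is trivial on $F^*$. The map $z\mapsto\gamma(z)/z$ identifies $F'^*/F^*$ with a compact subgroup of $F'^*$. So there is a smooth character $\theta$ of $F'^*$, of finite order, with $\theta\circ\gamma=\theta\beta'$. In case 2), $F'/F$ is unramified, so the higher unit groups of $F'$ have trivial Galois cohomology. We can then take $\theta$ trivial on $1+P_{F'}^{\lfloor r\rfloor+1}$. If $b=1$ we take $\theta=1$.

The representation of the Weil group of $F$ induced from $\theta$ is irreducible. It is isomorphic to its twists by $\alpha^{a/b}$ and by $\beta$. The Langlands correspondence attaches to it a cuspidal representation $\rho$ of $GL_b(F)$, fixed by the same twists.

\smallskip
B) \emph{The representation $M$.} The map $LJ$ commutes, up to sign, with the Aubert involution \cite[Th\'eor\`eme 3.17]{B02}. So $LJ(Z(\rho,dk))=\pm S_k$ for an irreducible representation $S_k$ of $GL_{bk}(D)$. Namely, $S_k$ is the Aubert dual of the Jacquet--Langlands transfer of the discrete series attached to $(\rho,dk)$. It is fixed by $\alpha^{a/b}$ and $\beta$.

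By c) and d), $c_{S_k}$ is supported below $(b,\dots,b)$, where its value is $\pm1$. That value is a multiplicity by \eqref{eq:Howe}, so it is $1$.

Let $(k_1,\dots,k_l)$ be the dual partition of $\lambda/a$. Let $I$ be the product, under $\times$, of the representations
$$(\alpha^h\circ\nrd)\otimes S_{k_i},\qquad0\leq h<a/b,\quad1\leq i\leq l .$$
Its class in the Grothendieck group is fixed by $\mathcal X$. By b), $c_I$ is supported below $\lambda$, and $c_I(\lambda)=1$. So for large $j$, \eqref{eq:Howe} holds with $I$ in place of $I_\lambda$.

Let $M$ be the irreducible subquotient of $I$ containing $\xi_\lambda$. By a) and \eqref{eq:Howe}, it is the unique subquotient with $c_M(\lambda)\neq0$. So it does not depend on $j$, and it is fixed by $\mathcal X$.

Depth is preserved by the Langlands and Jacquet--Langlands correspondences \cite[\S2]{ABPS}, and it depends only on the cuspidal support \cite[Theorem 5.2]{MP96}. So in case 2), $M$ has depth at most $\lfloor r\rfloor$.

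\smallskip
C) \emph{The component $\tau$.} Take $j$ so large that $K_j\subset G^\Gamma$. For $\chi\in\mathcal X$, normalize the isomorphism $M\to M\otimes(\chi\circ\nrd)$ to be the identity on the $\xi_\lambda$-isotypic line. This gives an action of $\mathcal X$ on $M$ commuting with $G^\Gamma$. The group $G/G^\Gamma$ permutes its eigenspaces simply transitively, so they are irreducible under $G^\Gamma$.

Let $\tau$ be the space fixed by $\mathcal X$. The $g$-translate of the $\xi_\lambda$-isotypic line lies in $\tau$ if $g\in G^\Gamma$, and in another eigenspace otherwise. So $m_\lambda(\tau)=1_\Gamma$.

\smallskip
D) \emph{General $R$.} The central characters in the cuspidal support of $M$ take values in the group generated by $q^{1/2}$ and the roots of unity. So $M$ and $\tau$ are defined over $\mathbb Q^{ac}$, and they are integral at every prime $\ell\neq p$ \cite[II.4]{V96}. If $\charf_R=0$, we extend scalars.

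If $\charf_R=\ell$, we reduce modulo $\ell$ and extend scalars. This gives representations $\bar M$ and $\bar\tau$ of finite length, with unchanged restrictions to pro-$p$ subgroups. Let $M_R$ be the irreducible subquotient of $\bar M$ containing $\xi_\lambda$. As in B), it does not depend on $j$. Let $\tau_R$ be the irreducible component of $M_R|_{G^\Gamma}$ containing $\xi_\lambda$.

Since $\xi_\lambda$ occurs only once in $\bar M$, $\tau_R$ is a subquotient of $\bar\tau$. So $m_{\lambda'}(\tau_R)\leq m_{\lambda'}(\tau)$ for all $\lambda'$, and $m_\lambda(\tau_R)$ equals $1$ on $\Gamma$. Finally, by Proposition \ref{pr:sharp} the depth of $M_R$ is at most that of $M$.
\end{proof}

We fix one $M(\lambda,\Gamma)$ for each pair. In case 2) we make the choice with the least possible $r$.

\begin{definition}
The standard $L$-packet $L(\lambda,\Gamma_0)$ is $L(M(\lambda,F^{*n_\lambda}\Gamma_0))$.
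\end{definition}

The irreducible components of $M(\lambda,\Gamma)|_{G^\Gamma}$ are the conjugates of $\tau$. We index them by the cosets $c$ of $\Gamma$, so that
\begin{equation}\label{eq:tau}
m_\lambda(\tau_{\lambda,c})=1_c,\qquad m_{\lambda'}(\tau_{\lambda,c})=0\ \text{ unless }\lambda'\leq\lambda .
\end{equation}
On $G'$, each $\tau_{\lambda,c}$ is a sum of members of $L(M(\lambda,\Gamma))$.

\section{Representations of $SL_m(D)$ near the identity}

\subsection{} Fix $r$ and $t$ as in \S\ref{ss:Tpi}. Let $\mathcal J$ be the sum of the $J_\kappa$ for $\kappa$ trivial on $F^{*m}U^{r+}$. Only finitely many representations $M(\lambda,\Gamma)$ are used at a time. We fix $j$ large enough for all of them, and such that $K_j\subset G_{x_0,\lfloor r\rfloor+1}$, where $\fa_{x_0,0}=M_m(O_D)$. For $T\in\mathcal J$ define a function $m_\lambda(T)$ on $F^*$ by
$$m_\lambda(T)(\nrd g)=\sum_{Y\in(Y_\lambda+M_m(P_D^{1-j}))/L_{x_0}}T(gx_0,gYg^{-1}).$$
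Then $m_\lambda(T_\pi)=m_\lambda(\pi)$.

\begin{lemma}\label{le:tri}
Let $T\in\mathcal J$.

1) If $m_\lambda(T)=0$ for all $\lambda$, then $T=0$.

2) If $m_{\lambda'}(T)=0$ for all $\lambda'>\lambda$, then $m_\lambda(T)$ is invariant under $F^{*n_\lambda}$.
\end{lemma}

\begin{proof}
For $T\in J_\kappa$, each $m_\lambda(T)$ is a multiple of $\kappa$. So we may assume $T\in J_\kappa$.

For $\lambda$ with $\kappa^{n_\lambda}=1$, take $\Gamma_0=O_F^*\cap\Ker\kappa$ and $\Gamma=F^{*n_\lambda}\Gamma_0$. As $M(\lambda,\Gamma)$ has depth at most $r$, the function $T_{\tau_{\lambda,\Gamma}}$ lies in $\mathcal J$. Let $T_{\lambda,\kappa}$ be its component in $J_\kappa$. By \eqref{eq:tau},
$$m_\lambda(T_{\lambda,\kappa})=[F^*:\Gamma]^{-1}\kappa,\qquad m_{\lambda'}(T_{\lambda,\kappa})=0\ \text{ unless }\lambda'\leq\lambda .$$
So the $T_{\lambda,\kappa}$ are linearly independent. By Theorem \ref{th:J} they form a basis of $J_\kappa$.

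Write $T=\sum b_{\lambda'}T_{\lambda',\kappa}$. If $\lambda'$ is maximal with $b_{\lambda'}\neq0$, then $m_{\lambda'}(T)\neq0$. This gives 1). In 2) it gives $b_{\lambda'}=0$ for $\lambda'>\lambda$. So $m_\lambda(T)=0$ unless $\kappa^{n_\lambda}=1$.
\end{proof}

\subsection{}\label{ss:proofs} We can now prove the two expansion theorems.

\begin{proof}[Proof of Theorem \ref{th:int}]
Put $\Gamma_\lambda=F^{*n_\lambda}\Gamma$. The nilpotent $G^\Gamma$-orbits $\fO$ correspond to the pairs $(\lambda,c)$ with $c\in F^*/\Gamma_\lambda$. Let $\tau_{\fO}$ be the component $\tau_{\lambda,c}$ of $M(\lambda,\Gamma_\lambda)$. Choose $r$ such that $U^{r+}\subset\Gamma$, and such that $\pi$ and all the $M(\lambda,\Gamma_\lambda)$ have depth at most $r$. The functions $T_\pi$ and $T_{\tau_{\fO}}$ lie in $\mathcal J$ and are invariant under $G^\Gamma$; for $T_\pi$ this is Lemma \ref{le:Tpi}.

List the partitions in an order in which larger ones come first. Start with $T=T_\pi$. Suppose that, after subtracting an integer combination of the $T_{\tau_{\fO}}$, we have $m_{\lambda'}(T)=0$ for all $\lambda'$ before $\lambda$. By Lemma \ref{le:tri} 2), $m_\lambda(T)$ is an integer-valued function on $F^*/\Gamma_\lambda$. Subtract
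$$\sum_{c\in F^*/\Gamma_\lambda}m_\lambda(T)(c)\,T_{\tau_{\lambda,c}} .$$
By \eqref{eq:tau} this kills $m_\lambda(T)$, and does not change the earlier functions. At the end $T=0$ by Lemma \ref{le:tri} 1). Uniqueness follows from \eqref{eq:faithful} and \eqref{eq:tau}.

The prime-to-$p$ part of a finite discrete quotient of $F^*$ is a quotient of $F^*/U^1$, so it is generated by two elements. So is any group of order dividing $p^2$. Hence we can take $\Gamma=F^{*m}\Gamma_\pi$ when $p^3\nmid[F^*:\Gamma_\pi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $Q$ be a finite abelian $p$-group. The function $|Q|\,1_{\{1\}}$ is the sum of all characters of $Q$. Group these according to the cyclic group $C$ which they generate. For $C\neq1$, the sum of the generators of $C$ is
$$|C|\,1_{C^\perp}-|C^p|\,1_{(C^p)^\perp}.$$
So the characteristic functions of the cosets of subgroups with cyclic quotient span all functions $Q\to\mathbb Z[1/p]$. This remains true for the product of $Q$ with a cyclic group of order prime to $p$, and in particular for $O_F^*/O_F^{*n_\lambda}U^{r+}$.

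Hence every function $F^*/F^{*n_\lambda}U^{r+}\to\mathbb Z[1/p]$ is a $\mathbb Z[1/p]$-combination of characteristic functions of cosets of groups $F^{*n_\lambda}\Gamma_0$, with $\Gamma_0$ as in Proposition \ref{pr:model} 2). Run the preceding induction with coefficients in $\mathbb Z[1/p]$, using the components $\tau_{\lambda,c}$ of the corresponding $M(\lambda,F^{*n_\lambda}\Gamma_0)$. It expresses $\pi$ near the identity as a $\mathbb Z[1/p]$-combination of elements of $\mathcal S_r$. By Theorem \ref{th:rigid}, the identity holds on every $G'_{x,r+}$.

Put $\Gamma_1=O_F^*\cap F^{*m}\Gamma_\pi$, which contains $U^{r+}$. If $O_F^*/\Gamma_1$ is cyclic, apply Theorem \ref{th:int} with $\Gamma=F^{*m}\Gamma_1$. All the $\Gamma_\lambda$ are then as in Proposition \ref{pr:model} 2), so we get an integer combination of elements of $\mathcal S_r$.

Finally, $\Gamma_1\supset U^1$ if $p\nmid m$ or $r<1$. For odd $p$, all finite quotients of $\mathbb Z_p^*$ are cyclic.
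\end{proof}

\begin{corollary}\label{cor:rank}
The germs at $1$ of the irreducible representations of $G'$ of depth at most $r$ generate a free abelian group of rank
$$\sum_\lambda\,[F^*:F^{*n_\lambda}U^{r+}].$$
The germs of the elements of $\mathcal S_r$ generate a subgroup whose index is a power of $p$.
\end{corollary}

\begin{proof}
By \eqref{eq:faithful}, this group is the one generated by the $T_\pi$. Their complex span is stable under $G$, so it contains the $T_{\lambda,\kappa}$ and equals $\mathcal J$. The map $(m_\lambda)_\lambda$ is injective on $\mathcal J$, and takes integer values on the $T_\pi$. So the group is free of rank $\dim\mathcal J$, which is the stated sum. The last assertion is Theorem \ref{th:main}.
\end{proof}

\begin{remark}\label{re:SL2}
Let $G'=SL_2(F)$, and let $\pi\subset\Pi$ be infinite dimensional, in a packet of size $k$. Then $c_\Pi((2))=1$ and $k\in\{1,2,4\}$ \cite{HV25}. So $m_{(2)}(\pi)$ is the characteristic function of a coset of $\Gamma_\pi$. Choose an open subgroup $\Gamma$ of index $4$ with $F^{*2}\subset\Gamma\subset\Gamma_\pi$. Then $L(M((2),\Gamma))$ has size $4$, and the proof of Theorem \ref{th:int} gives exactly \eqref{eq:HV}.

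The same example shows that the index in Corollary \ref{cor:rank} can exceed $1$. Take $p=2$, $R=\mathbb C$, and $\pi$ in the packet attached to a totally ramified biquadratic extension. On $O_F^*/O_F^{*2}$, the function $m_{(2)}(\pi)$ is the characteristic function of an affine subspace of codimension $2$. For a member of a standard packet, $m_{(2)}$ is there either zero or the characteristic function of an affine subspace of codimension at most $1$. Integer combinations of the latter functions are affine modulo $2$, and the former is not.
\end{remark}

\section{Invariant vectors under Moy--Prasad subgroups}\label{S:dim}

\begin{proof}[Proof of Theorem \ref{th:dim}]
By Proposition \ref{pr:ext}, $\pi^{G'_{x,t+j}}=\pi^{G_{x,t+j}}$. Put $L=\fa_{x,t}^\perp$. The normalized characteristic function of $G_{x,t+j}$ has as Fourier transform the characteristic function of $p_F^{-j}L$. By Theorem \ref{th:germ} and \eqref{eq:hom}, for every $j\geq0$,
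$$\dim_R\pi^{G'_{x,t+j}}=\sum_{\lambda,\kappa}c_{\lambda,\kappa}(\pi)\,\mu_{\lambda,\kappa}(L)\,\varepsilon_{\lambda,\kappa}(p_F)^j\,q^{j\delta_\lambda}.$$
Collecting terms according to the sign $\varepsilon_{\lambda,\kappa}(p_F)$ gives $P$ and $Q$. Both $P+Q$ and $P-Q$ take integer values at infinitely many integers, so their coefficients are rational. The character $\varepsilon_{\lambda,\kappa}$ is trivial if $d$ is even. It is also trivial if $m$ is odd, since $\kappa$ then has odd order.
\end{proof}

\begin{remark}
We have $\mu_{\lambda,\kappa}(L)=0$ unless $\kappa\circ\nrd$ is trivial on the normalizer of $L$. That normalizer contains $G_{x,0}$, so only unramified $\kappa$ contribute. If it contains an element whose reduced norm has odd valuation, then only $\kappa$ of odd order contribute, and $Q=0$. For $SL_2(F)$ this explains why the parity of $j$ matters in \cite{HV25} for the maximal compact subgroups, and not for the Iwahori subgroups.
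\end{remark}

\begin{thebibliography}{99}

\bibitem[Assem94]{As94} M. Assem -- The Fourier transform and some character formulae for $p$-adic $SL_\ell$, $\ell$ a prime. Amer. J. Math. 116 (1994), 1433--1467.

\bibitem[Aubert-Baum-Plymen-Solleveld16]{ABPS} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld -- Depth and the local Langlands correspondence. arXiv:1311.1606.

\bibitem[Badulescu02]{B02} A. I. Badulescu -- Correspondance de Jacquet-Langlands \'etendue \`a toutes les repr\'esentations. arXiv:math/0201142.

\bibitem[Broussous-Lemaire02]{BL02} P. Broussous, B. Lemaire -- Building of $GL(m,D)$ and centralizers. Transform. Groups 7 (2002), 15--50.

\bibitem[DeBacker02]{DB02} S. DeBacker -- Homogeneity results for invariant distributions of a reductive $p$-adic group. Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 391--422.

\bibitem[Hales93]{Ha93} T. C. Hales -- Unipotent representations and unipotent classes in $SL(N)$. Amer. J. Math. 115 (1993), 1347--1383.

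\bibitem[Henniart-Vign\'eras24]{HV24} G. Henniart, M.-F. Vign\'eras -- Representations of $GL_n(D)$ near the identity. arXiv:2305.06581, final version.

\bibitem[Henniart-Vign\'eras25]{HV25} G. Henniart, M.-F. Vign\'eras -- Representations of $SL_2(F)$. arXiv:2404.11188.

\bibitem[Howe74]{Ho74} R. Howe -- The Fourier transform and germs of characters (case of $GL_n$ over a $p$-adic field). Math. Ann. 208 (1974), 305--322.

\bibitem[Karaganis-Nevins25]{KN25} Z. Karaganis, M. Nevins -- Branching rules for irreducible depth-zero supercuspidal representations of $SL(2,F)$, when $F$ has residual characteristic $2$. arXiv:2509.01843.

\bibitem[Lemaire04]{L04} B. Lemaire -- Int\'egrabilit\'e locale des caract\`eres tordus de $GL_n(D)$. J. Reine Angew. Math. 566 (2004), 1--39.

\bibitem[Lemaire05]{L05} B. Lemaire -- Int\'egrabilit\'e locale des caract\`eres de $SL_n(D)$. Pacific J. Math. 222 (2005), 69--131.

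\bibitem[Moeglin-Waldspurger87]{MW87} C. Moeglin, J.-L. Waldspurger -- Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques. Math. Z. 196 (1987), 427--452.

\bibitem[Moy-Prasad94]{MP94} A. Moy, G. Prasad -- Unrefined minimal $K$-types for $p$-adic groups. Invent. Math. 116 (1994), 393--408.

\bibitem[Moy-Prasad96]{MP96} A. Moy, G. Prasad -- Jacquet functors and unrefined minimal $K$-types. Comment. Math. Helv. 71 (1996), 98--121.

\bibitem[Nevins23]{N23} M. Nevins -- The local character expansion as branching rules: nilpotent cones and the case of $SL(2)$. arXiv:2309.17213.

\bibitem[Tsai25a]{T25a} C.-C. Tsai -- Local characters of mod-$\ell$ representations of a $p$-adic reductive group. arXiv:2510.20509.

\bibitem[Tsai25b]{T25b} C.-C. Tsai -- Local character expansion for mod-$\ell$ representations. arXiv:2510.20510.

\bibitem[Vign\'eras96]{V96} M.-F. Vign\'eras -- Repr\'esentations $\ell$-modulaires d'un groupe r\'eductif $p$-adique avec $\ell\neq p$. Progress in Math. 137, Birkh\"auser, 1996.

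\bibitem[Waldspurger95]{W95} J.-L. Waldspurger -- Homog\'en\'eit\'e de certaines distributions sur les groupes $p$-adiques. Publ. Math. IH\'ES 81 (1995), 25--72.

\bibitem[Zelevinsky80]{Z80} A. Zelevinsky -- Induced representations of reductive $p$-adic groups II. Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{thebibliography}
\end{document}
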